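\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\R^d}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\gt}{\tilde g}
\newcommand{\mt}{\tilde m}
\newcommand{\Rt}{\tilde R}
\newcommand{\nt}{\tilde\nabla}
\newcommand{\Dt}{\tilde\Delta}
\newcommand{\Gt}{\tilde\Gamma}
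\newcommand{\hh}{\mathsf h}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{The geometric Laplace method at every order\\ and at optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\'eger and Vialard expressed the first-order term in the Laplace expansion of a duality gap $u=c-\phi-\psi$ through the Kim--McCann geometry of the cost $c$. We give a geometric formula for all the terms, and we determine how regular the potential $\phi$ must be for them to be valid. For nondegenerate $C^{1,1}$ potentials the expansion holds to order $n$ as soon as $\phi\in H^{n+2}$, although the classical method uses $2n+2$ derivatives. For $C^2$ potentials on a closed manifold this condition is also necessary, and every rate of approximation is characterized by a Sobolev or Besov space. An example shows that in dimension at least four the converse fails if $C^2$ is replaced by $C^{1,1}$.
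\end{abstract}

\tableofcontents

\section{Introduction}

Laplace's method expands an integral $\int e^{-u(x)/\eps}r(x)\,dx$ in powers of $\eps$. When $u$ has a single nondegenerate minimum, the term of relative order $\eps^n$ is built from the derivatives of $u$ of order up to $2n+2$ at that point; see for instance \cite{Kirwin}. This article is about integrals that concentrate on a submanifold,
\begin{equation}\label{eq:I}
I(\eps)=\iint_{X\times Y}\frac{e^{-u(x,y)/\eps}}{(2\pi\eps)^{d/2}}\,f\,d\mt,
\qquad u(x,y)=c(x,y)-\phi(x)-\psi(y)\ge0 .
\end{equation}
Here $X$, $Y$ and $\Sigma=\{u=0\}$ have dimension $d$, and $\mt=\abs{\det D^2_{xy}c}$. In optimal transport $c$ is the cost, $\phi$ and $\psi$ are Kantorovich potentials, and $I(\eps)$ is the partition function behind entropic regularization.

L\'eger and Vialard \cite{LV} proved that if $u$ is $C^6$ and $\Sigma$ is the graph of a diffeomorphism, then, up to a boundary term,
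\begin{multline}\label{eq:LV}
I(\eps)=\int_\Sigma f\,dm+\eps\int_\Sigma\Big[-\frac18\Dt f+\frac14\nt_Hf\\
+f\Big(\frac3{32}\Rt-\frac18R+\frac1{24}\br{h,h}-\frac18\br{H,H}\Big)\Big]dm+O(\eps^2).
\end{multline}
Tildes refer to the Kim--McCann pseudo-metric \cite{KM} on $X\times Y$. The volume form $m$, the scalar curvature $R$, the second fundamental form $h$ and the mean curvature $H$ are those of $\Sigma$. Two questions remain. The first is to find the following terms. The second is to find when the formula is true: the cost is usually smooth, but the potentials solve a Monge--Amp\`ere type equation and need not be.

Let us review what is known. The leading term for general minimizing manifolds goes back to Hwang \cite{Hwang}. Nenna, Pass, Pegon and Tocquec \cite{NPPT} recently obtained it for duality gaps of class $C^{2,1}$ whose zero set is a $C^{1,1}$ submanifold, not necessarily a graph; they do not consider the next term. For smooth phases, Ludewig \cite{Ludewig} gives an expansion at every order by means of Morse coordinates, so that its coefficients are not explicit in $u$. The K\"ahler analogue of \eqref{eq:I}, with Calabi's diastasis as the phase, was expanded to all orders by Engli\v s \cite{Englis}, and Xu \cite{Xu} gave a graph formula. No second fundamental form appears in that setting. We know of no earlier converse, deducing regularity of $\phi$ from the behavior of $I(\eps)$.

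We answer both questions.

\begin{theorem*}[Informal]
Let $c$ and $f$ be smooth, let $\Sigma$ be compact without boundary, and let $\phi$ be a nondegenerate $C^{1,1}$ potential.
\begin{enumerate}[(i)]
\item If $\phi\in H^{n+2}$, then
\[
I(\eps)=I_0+\eps I_1+\dots+\eps^nI_n+o(\eps^n).
\]
Each $I_k$ is the integral over $\Sigma$ of a universal polynomial in $h$, in the Kim--McCann curvature tensor, in $f$ and in their covariant derivatives. This polynomial is given by the explicit formulas \eqref{eq:rec} and \eqref{eq:L}.
\item Suppose that $\phi\in C^2$ and $f>0$ on $\Sigma$, and let $\sigma>0$. Then $I(\eps)$ is a polynomial up to $O(\eps^\sigma)$ if and only if
\[
\phi\in H^{\sigma+2}\quad(\sigma\text{ an integer}),\qquad
\phi\in B^{\sigma+2}_{2,\infty}\quad(\sigma\text{ not an integer}).
\]
\item If $d\ge4$, statement (ii) is false for $\phi\in C^{1,1}$.
\end{enumerate}
\end{theorem*}

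Thus, for $C^2$ potentials and positive $f$, the first-order formula holds with error $o(\eps)$ exactly when $h\in L^2$, and with error $O(\eps^2)$ exactly when $\phi\in H^4$. Part (ii) comes from a two-sided estimate of the remainder (Theorem~\ref{thm:two}). We also extend the version of \cite{LV} with boundary to every order (Theorem~\ref{thm:smooth}). We do not optimize the regularity of $c$ and $f$, and we leave open whether (ii) holds for $C^{1,1}$ potentials when $d\le3$.

Several ideas have precedents. Tensors obtained by differentiating a divergence in coordinates adapted to it are classical in the statistical theory of yokes \cite{Blaesild,BJ}. The dual connections in \eqref{eq:dual} were related to the Kim--McCann metric by Wong and Yang \cite{WY}. Part (ii) is a nonlinear, higher-order relative of the Bourgain--Brezis--Mironescu theorem \cite{BBM} and of its heat content versions \cite{GS}. Our lower bound follows the pattern of G\aa rding's inequality, and the dyadic differences are those of Marcinkiewicz and Zygmund \cite{MZ}.

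Section~\ref{sec:geo} derives the coefficients. Section~\ref{sec:main} states and proves the main results, using analytic estimates that are established independently in Section~\ref{sec:ana}. Section~\ref{sec:ex} contains examples, including (iii).

\paragraph{Notation.} Unbarred indices refer to $X$ and barred indices to $Y$. Subscripts on $c$ and $u$ are partial derivatives, $c^{k\bar m}$ is the inverse of $c_{k\bar m}$, and repeated indices are summed. We write $H^k=W^{k,2}$, $\norm\cdot_p$ for the $L^p$ norm, and $s=\sqrt\eps$. The constant $C$ may change from line to line.

\section{Jets of the duality gap in the Kim--McCann geometry}\label{sec:geo}

In this section all the data are smooth and $\Sigma$ is locally the graph of a diffeomorphism $T$.

\subsection{Review of the Kim--McCann metric}

We recall the following facts from \cite{KM} and \cite[Section 2]{LV}. The metric $\gt=\br{\cdot,\cdot}$ has quadratic form $(\xi,\eta)\mapsto-D^2_{xy}c(\xi,\eta)$. Its only nonzero Christoffel symbols are
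\[
\Gt^k_{ij}=c^{k\bar m}c_{ij\bar m},\qquad \Gt^{\bar k}_{\bar\imath\bar\jmath}=c^{m\bar k}c_{m\bar\imath\bar\jmath}.
\]
The map $K(\xi,\eta)=(\xi,-\eta)$ is parallel and skew-symmetric. The curvature convention is $\Rt(U,V)=\nt_V\nt_U-\nt_U\nt_V-\nt_{[V,U]}$. The metric induced on $\Sigma$ is assumed positive definite. In the coordinates $x$ it reads
\begin{equation}\label{eq:g}
g_{ij}=u_{ij}=-c_{i\bar k}\,\partial_jT^{\bar k},\qquad\text{so that}\qquad \det g=\mt\,\abs{\det DT}.
\end{equation}
Its Levi-Civita connection is $\nabla$, and $\nt_\xi\eta=\nabla_\xi\eta+h(\xi,\eta)$ for tangent fields $\xi,\eta$. The map $K$ exchanges the tangent and normal bundles, and the cubic form $\hh(\xi,\eta,\zeta)=\br{Kh(\xi,\eta),\zeta}$ is totally symmetric. The normal bundle is negative definite, so we put $\abs h^2=-\br{h,h}$ and $\abs H^2=-\br{H,H}$, where $H=\tr_gh$.

For $\xi\in T\Sigma$ let $\xi^\pm=\frac12(\xi\pm K\xi)$ be its components along $X$ and $Y$. The map $\xi\mapsto\xi^+$ identifies $T\Sigma$ with $TX$. Since $K$ is parallel,
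\begin{equation}\label{eq:dual}
\nt_\xi(\eta^\pm)=\big(\nabla_\xi\eta\pm Kh(\xi,\eta)\big)^\pm .
\end{equation}

\subsection{A recursion for the derivatives of $u$}

Fix $p=(x_0,y_0)\in\Sigma$. Composing $x\mapsto D_yc(x,y_0)$ with an affine map gives coordinates on $X$ that agree with the original ones to first order at $x_0$, and in which $c_{i\bar k}(\cdot,y_0)$ is constant. We call them \emph{affine coordinates}; they are the $c$-exponential coordinates of optimal transport. In them
\begin{equation}\label{eq:affine}
\Gt^k_{ij}(\cdot,y_0)=0,\qquad \mt(\cdot,y_0)\text{ is constant},\qquad D_yu(\cdot,y_0)\text{ is affine}.
\end{equation}
For $\xi\in T_p\Sigma$ set
\[
U_j(\xi)=\nt^ju(\xi^+,\dots,\xi^+),\qquad F_j(\xi)=\nt^jf(\xi^+,\dots,\xi^+).
\]
By \eqref{eq:affine} these are the ordinary $j$th derivatives of $u(\cdot,y_0)$ and $f(\cdot,y_0)$ in affine coordinates. We use the same letters for the associated symmetric multilinear forms. Finally, define $P_i(\xi)\in T_p\Sigma$ by
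\[
P_i(\xi)^+=\big(\nt^i_{\xi^+,\dots,\xi^+}\Rt\big)(\xi^+,\xi^-)\,\xi^+,\qquad i\ge0 .
\]

\begin{prop}\label{prop:rec}
We have $U_0=U_1=0$, $U_2=g$, and for $j\ge2$
\begin{multline}\label{eq:rec}
U_{j+1}(\xi)=(\nabla_\xi U_j)(\xi)-j\,U_j\big(\xi,\dots,\xi,Kh(\xi,\xi)\big)\\
+\sum_{i=0}^{j-3}\binom j{i+2}U_{j-1-i}\big(\xi,\dots,\xi,P_i(\xi)\big).
\end{multline}
\end{prop}

\begin{proof}
The first claims follow from $u\ge0$ and \eqref{eq:g}. Let $\tilde U_j$ be the restriction of $\nt^ju$ to vectors tangent to $X$. It is defined on a neighborhood of $\Sigma$. Put $v=\xi^+$ and $\eta=\xi^-$. By \eqref{eq:dual},
\[
(\nabla_\xi U_j)(\xi)-jU_j(\xi,\dots,\xi,Kh(\xi,\xi))=(\nt_\xi\tilde U_j)(v)=U_{j+1}(\xi)+(\nt_\eta\tilde U_j)(v).
\]
We compute the last term in affine coordinates. The mixed Christoffel symbols vanish, so $\nt_\eta$ is the partial derivative $\partial_\eta$ in the variable $y$. Moreover $\tilde U_j(x_0,y)(v)=\frac{d^j}{dt^j}\big|_{t=0}u(\gamma_y(t),y)$, where $\gamma_y$ is the geodesic of $\Gt(\cdot,y)$ starting from $x_0$ with velocity $v$. We have $\gamma_{y_0}(t)=x_0+tv$. The variation $W=\partial_\eta\gamma_y$ at $y_0$ satisfies $W(0)=W'(0)=0$ and
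\[
W''(t)=-(\partial_\eta\Gt)(x_0+tv,y_0)(v,v)=-\Rt_{(x_0+tv,y_0)}(v,\eta)v .
\]
The coordinate frame is parallel along this line, so $W^{(i+2)}(0)=-P_i(\xi)^+$. Since $\partial_\eta u(x_0+tv,y_0)$ is affine in $t$ and $j\ge2$,
\begin{align*}
(\nt_\eta\tilde U_j)(v)&=\frac{d^j}{dt^j}\Big|_{t=0}D_xu(x_0+tv,y_0)\,W(t)\\
&=-\sum_{i=0}^{j-2}\binom j{i+2}U_{j-1-i}(\xi,\dots,\xi,P_i(\xi)).
\end{align*}
The term $i=j-2$ vanishes because $U_1=0$.
\end{proof}

For instance $U_3=-2\hh$, and
\begin{equation}\label{eq:U4}
U_4(\xi)=-2(\nabla_\xi\hh)(\xi,\xi,\xi)+6\abs{Kh(\xi,\xi)}^2+6\br{\Rt(\xi^+,\xi^-)\xi^+,\xi^-}.
\end{equation}

\subsection{The coefficients}

Let $Z$ be a standard Gaussian vector in $(T_p\Sigma,g)$. We define
\begin{equation}\label{eq:L}
L_kf=\sum_{\ell=0}^{2k}\frac{(-1)^\ell}{\ell!}
\sum_{\substack{j_0\ge0,\ j_1,\dots,j_\ell\ge3\\ j_0+\dots+j_\ell=2k+2\ell}}
\frac{\E\big[F_{j_0}(Z)\,U_{j_1}(Z)\cdots U_{j_\ell}(Z)\big]}{j_0!\,j_1!\cdots j_\ell!}\,.
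\end{equation}
This is the coefficient of $s^{2k}$ in the formal series
\begin{equation}\label{eq:series}
\E\Big[\sum_{j\ge0}\frac{s^j}{j!}F_j(Z)\ \exp\Big(-\sum_{j\ge3}\frac{s^{j-2}}{j!}U_j(Z)\Big)\Big].
\end{equation}
Each expectation is the sum of all the contractions of its indices in pairs, by Isserlis' formula.

Give $\nabla^i\hh$, $\nt^i\Rt$ and $\nt^if$ the weights $i+1$, $i+2$ and $i$. Ambient tensors are regarded as tensors on $\Sigma$ by evaluating them on vectors $\xi^\pm$. By \eqref{eq:dual}, applying $\nabla$ to a product of these tensors gives a sum of such products, with weight increased by one. By \eqref{eq:rec}, $U_j$ has weight $j-2$. Hence $L_kf$ is a linear combination, with universal rational coefficients, of complete contractions of total weight $2k$.

Clearly $L_0f=f$. The next operator gives back \eqref{eq:LV} and its boundary term. Let $(e_a)$ be an orthonormal frame of $T\Sigma$, and set
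\[
S_1=\br{\Rt(e_a^+,e_b^-)e_a^+,e_b^-},\qquad S_2=\br{\Rt(e_a^+,e_b^-)e_b^+,e_a^-}.
\]

\begin{prop}\label{prop:L1}
Let $\nabla^Nf$ be the normal part of the gradient of $f$. Then
\begin{multline}\label{eq:L1}
L_1f=-\frac18\Dt f+\frac14\nt_Hf+f\Big(\frac14\abs H^2-\frac16\abs h^2-\frac14S_1-\frac12S_2\Big)\\
+\frac14\dv\big(\nabla f-K\nabla^Nf+fKH\big).
\end{multline}
\end{prop}

\begin{proof}
We have $L_1f=\E\big[\frac12F_2-\frac16F_1U_3+f(\frac1{72}U_3^2-\frac1{24}U_4)\big]$. The one-form $F_1$ is dual to $\frac12(\nabla f-K\nabla^Nf)$. By \eqref{eq:dual} and the identity $\Dt f=4\nt^2f(e_a^+,e_a^-)$,
\[
\E F_2=\dv F_1-F_1(KH)-\tfrac14\Dt f .
\]
From $U_3=-2\hh$ and \eqref{eq:U4},
\begin{gather*}
\E[F_1U_3]=-6F_1(KH),\qquad \E U_3^2=36\abs H^2+24\abs h^2,\\
\E U_4=-6\dv(KH)+6\abs H^2+12\abs h^2+6S_1+12S_2 .
\end{gather*}
Add these terms and use $2F_1(KH)=\nabla_{KH}f+\nt_Hf$.
\end{proof}

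The scalar curvature is $\Rt=-8S_2$, and the contracted Gauss equation reads $2S_1-2S_2=R+\abs H^2-\abs h^2$ \cite[Section 2]{LV}. So the factor of $f$ in the first line of \eqref{eq:L1} is the one in \eqref{eq:LV}.

The function $L_kf$ contains $2k-1$ derivatives of $h$. Its integral contains fewer.

\begin{definition}\label{def:Ik}
Let $f$ have compact support. In each monomial of $L_kf$, at most one factor $\nabla^i\hh$ has $i\ge k$. Integrate by parts until this factor has $i=k-1$. The other factors then have total weight $k$. We call $I_k(f)$ the resulting integral, in which $h$ is differentiated at most $k-1$ times.
\end{definition}

For smooth data $I_k(f)=\int_\Sigma L_kf\,dm$. In a chart, $T$ is a function of $(x,D\phi)$, the metric is $g=c_{xx}(x,Tx)-D^2\phi$, and $h$ and the Christoffel symbols of $g$ are affine in $D^3\phi$. So the integrand of $I_k(f)$ is a sum of terms
\begin{equation}\label{eq:terms}
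\Psi(x,D\phi,D^2\phi)\prod_iD^{\alpha_i}(D^2\phi),\qquad 1\le\alpha_i\le k,\quad\sum_i\alpha_i\le2k,
\end{equation}
where $\Psi$ is continuous and involves at most $2k+2$ derivatives of $c$ and $2k$ derivatives of $f$. Recall the Gagliardo--Nirenberg inequality \cite{Nirenberg} on $\Rd$:
\begin{equation}\label{eq:GN}
\norm{D^\alpha w}_{2k/\alpha}\le C\norm w_\infty^{1-\alpha/k}\norm{D^kw}_2^{\alpha/k},\qquad1\le\alpha\le k .
\end{equation}
With H\"older's inequality it shows that $I_k(f)$ is an absolutely convergent integral whenever $\phi\in C^{1,1}\cap H^{k+2}$ and $g$ is uniformly positive.

\section{Geometric Laplace expansion}\label{sec:main}

\subsection{The main results}

We begin with the setting of \cite{LV}, where $\Sigma$ may have a boundary and $c=u$. We take the roles of $X$ and $Y$ as in the proof given there; exchanging them replaces $K$ by $-K$.

\begin{assumption}\label{ass:smooth}
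$X$ and $Y$ are open subsets of $\Rd$, $u\ge0$ is measurable, and $\Sigma$ is the graph of a diffeomorphism $y\mapsto x(y)$ from $Y$ onto its image. There are $\delta,\lambda>0$ such that:
\begin{enumerate}[(i)]
\item $B_y=B(x(y),\delta)$ is contained in $X$ for every $y$;
\item $u$ is $C^{2n+4}$ on $\{(x,y):x\in B_y\}$, with bounded derivatives of orders $3$ to $2n+4$;
\item $u(x,y)\ge\frac\lambda2\min(\abs{x-x(y)},\delta)^2$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:smooth}
Under Assumption~\ref{ass:smooth}, let $r$ be a density on $X\times Y$ for which the right-hand side below is finite, and set $f=r/\mt$ near $\Sigma$. For all $\eps>0$,
\begin{multline*}
\Big|\iint\frac{e^{-u/\eps}}{(2\pi\eps)^{d/2}}\,r\,dx\,dy-\sum_{k=0}^n\eps^k\int_\Sigma L_kf\,dm\Big|\\
\le C\eps^{n+1}\Big(\int_Y\norm{r(\cdot,y)}_{W^{2n+2,\infty}(B_y)}\,dy+\norm r_{L^1}\Big).
\end{multline*}
The constant depends only on $n,d,\lambda,\delta$ and the bounds in (ii).
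\end{theorem}

By Proposition~\ref{prop:L1} and the divergence theorem, the case $n=1$ is the main theorem of \cite{LV}. We now turn to rough potentials. The set $\Sigma$ no longer has to be a global graph.

\begin{assumption}\label{ass:rough}
$X$ and $Y$ are smooth $d$-manifolds without boundary, $c,\phi,\psi$ are continuous, and $u=c-\phi-\psi\ge0$.
\begin{enumerate}[(i)]
\item On an open neighborhood $\mathcal U$ of $\Sigma$, $c$ is $C^{2n+2}$ and $D^2_{xy}c$ is invertible. The test function $f$ belongs to $C_c^{2n}(\mathcal U)$.
\item $\phi\in C^{1,1}_{\rm loc}(X)$.
\item Near each of its points, $\Sigma$ is the graph of a homeomorphism $T$ between open subsets of $X$ and $Y$, and $g=c_{xx}(x,Tx)-D^2\phi(x)\ge\lambda\,\Id$ almost everywhere, for some $\lambda>0$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:rough}
Let $n\ge0$. Under Assumption~\ref{ass:rough}, if $\phi\in H^{n+2}_{\rm loc}(X)$, then
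\[
I(\eps)=\sum_{k=0}^n\eps^kI_k(f)+o(\eps^n).
\]
\end{theorem}

To state the converse we need a measure of the remainder that makes sense before we know that the coefficients exist. Set $I(0)=\int_\Sigma f\,dm$, and for $n\ge1$ consider the normalized divided difference
\begin{equation}\label{eq:D}
\D I(\eps)=\eps^n\,I[0,\eps,2\eps,4\eps,\dots,2^{n-1}\eps].
\end{equation}
It is a fixed linear combination of $n+1$ values of $I$, and it annihilates the polynomials of degree less than $n$. For $n=1$ it is $I(\eps)-I(0)$. On a closed manifold $X$ we measure the regularity of $\phi$ by Peetre's functional
\[
\omega_n(s)=\inf_{\phi_0}\ \norm{\phi-\phi_0}_{H^2(X)}+s^n\norm{\phi_0}_{H^{n+2}(X)} .
\]
The ratio $\omega_n(s)/s^n$ is monotone, and by weak compactness it is bounded if and only if $\phi\in H^{n+2}$. For $0<\sigma<n$, we have $\omega_n(s)=O(s^\sigma)$ if and only if $\phi\in B^{\sigma+2}_{2,\infty}$ \cite[Theorem 6.2.4]{BL}.

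\begin{theorem}\label{thm:two}
Let $n\ge1$. Under Assumption~\ref{ass:rough}, suppose that $\Sigma$ is compact and projects onto $X$. Then, for $0<\eps\le1$,
\[
\abs{\D I(\eps)}\le C\,\omega_n(\sqrt\eps)^2+C\eps^n .
\]
If moreover $\phi\in C^2$ and $f>0$ on $\Sigma$, then
\[
(-1)^{n+1}\,\D I(\eps)\ge C^{-1}\omega_n(\sqrt\eps)^2-C\eps^n .
\]
The constants depend on the data but not on $\eps$.
\end{theorem}

\begin{corollary}\label{cor:iff}
Let $\sigma>0$ and $n=\lceil\sigma\rceil$, and make all the assumptions of Theorem~\ref{thm:two}. The following are equivalent.
\begin{enumerate}[(a)]
\item There is a polynomial $P$ with $I(\eps)=P(\eps)+O(\eps^\sigma)$.
\item $\phi\in H^{\sigma+2}(X)$ if $\sigma$ is an integer, and $\phi\in B^{\sigma+2}_{2,\infty}(X)$ otherwise.
\end{enumerate}
One can then take $P=\sum_{k<\sigma}I_k(f)\eps^k$. The implication (b)$\Rightarrow$(a) requires neither $\phi\in C^2$ nor $f>0$.
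\end{corollary}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Fix $y$ and put $x_0=x(y)$. Let $\chi$ be a cutoff supported in $B_y$ and equal to $1$ on $B(x_0,\delta/2)$. In the integral over $x$, the contribution of $(1-\chi)r$ is at most $(2\pi\eps)^{-d/2}e^{-\lambda\delta^2/8\eps}\norm{r(\cdot,y)}_1\le C\eps^{n+1}\norm{r(\cdot,y)}_1$. With $x=x_0+sz$, the contribution of $\chi r$ is
\[
j(s)=\int(\chi r)(x_0+sz,y)\exp\Big(-\int_0^1(1-t)\,u_{xx}(x_0+tsz,y)(z,z)\,dt\Big)\frac{dz}{(2\pi)^{d/2}} .
\]
On the support of the integrand the exponent is at most $-\frac\lambda2\abs z^2$, and for $k\ge1$ its $k$th derivative in $s$ is at most $C\abs z^{k+2}\norm{D^{k+2}u}_\infty$. So $j$ is an even function in $W^{2n+2,\infty}(\R)$, of norm at most $C\norm{r(\cdot,y)}_{W^{2n+2,\infty}(B_y)}$. Taylor's formula gives an expansion in $\eps=s^2$ with the required remainder.

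The coefficients of this expansion are unique and depend only on the germs of the data at $x_0$. We may therefore compute them by the same argument in affine coordinates. The change of coordinates costs one derivative, which leaves enough for the terms up to $s^{2n}$ and for \eqref{eq:rec} up to $U_{2n+2}$. In these coordinates $\mt(\cdot,y)$ is constant, and the Taylor series of $u(\cdot,y)$ and $f(\cdot,y)$ are $\sum U_j/j!$ and $\sum F_j/j!$. Comparing with \eqref{eq:series},
\begin{equation}\label{eq:fibre}
\frac{j^{(2k)}(0)}{(2k)!}=\frac{\mt}{\sqrt{\det g}}\,L_kf\qquad\text{at }(x_0,y).
\end{equation}
By \eqref{eq:g}, $\mt\,dy/\sqrt{\det g}=dm$. It remains to integrate in $y$.
\end{proof}

For the other results we write $I$ as a nonlocal functional of the $2$-jet of $\phi$. Set
\[
M_\zeta w(x)=2\int_0^1(1-t)\,w(x+t\zeta)\,dt .
\]
Admissible integrands $\Phi$ and the functionals $J_\Phi$ are defined in Section~\ref{sec:ana-statement}.

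\begin{lemma}\label{lem:local}
Under Assumption~\ref{ass:rough}, each point of $\Sigma$ has a neighborhood $V$ with the following property. If $f$ is supported in $V$, then in a chart
\[
I(s^2)=J_\Phi[w](s)=\iint\Phi\big(z;sz,x,w(x),M_{sz}w(x)\big)\,dx\,dz ,
\]
where $\Phi$ is admissible and $w=(\phi,D\phi,D^2\phi)$, after $\phi$ has been multiplied by a cutoff.
\end{lemma}

\begin{proof}
Let $\mathcal Y(x,\pi)$ be the local $C^{2n+1}$ solution of $D_xc(x,\mathcal Y)=\pi$. Since $x$ minimizes $u(\cdot,Tx)$, we have $T(x)=\mathcal Y(x,D\phi(x))$. So $T$ is Lipschitz and \eqref{eq:g} holds almost everywhere. Take small concentric balls $B_1\Subset B_2$ around the given point of $X$, let $V=B_1\times T(B_1)$, and cut off $\phi$ outside a neighborhood of $\overline{B_2}$.

In \eqref{eq:I} we substitute $(x+sz,Tx)$ for the integration variables. This is justified by the area formula, and the Jacobian is $s^d\det g(x)/\mt(x,Tx)$. Taylor's formula gives, for almost every $(x,z)$ in the domain of integration,
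\[
\frac{u(x+sz,Tx)}{s^2}=\int_0^1(1-t)\,c_{xx}(x+tsz,Tx)(z,z)\,dt-\frac12M_{sz}D^2\phi(x)(z,z).
\]
Write $a=(a_0,a_1,a_2)$ and $b=(b_0,b_1,b_2)$ for $2$-jets, and $y=\mathcal Y(x,a_1)$. The claimed identity then holds with
\begin{multline}\label{eq:Phi}
\Phi(z;\zeta,x,a,b)=\frac{\vartheta(x,a_1,b_2)}{(2\pi)^{d/2}}\,f(x+\zeta,y)\,\frac{\mt(x+\zeta,y)}{\mt(x,y)}\,\det\big(c_{xx}(x,y)-a_2\big)\\
\times\exp\Big(\frac12b_2(z,z)-\int_0^1(1-t)\,c_{xx}(x+t\zeta,y)(z,z)\,dt\Big).
\end{multline}
Here $\vartheta$ is a smooth cutoff, equal to $1$ near $\overline{B_1}\times D\phi(\overline{B_1})\times\mathcal C$ and supported in a small neighborhood of this set, and $\mathcal C$ is the closed convex hull of the essential range of $D^2\phi$ on $B_2$. The cutoff does not change the integral, because $f(x+\zeta,Tx)\ne0$ with $x\in B_2$ forces both $x$ and $x+\zeta$ to lie in $B_1$. If $B_2$ is small, $c_{xx}$ is almost constant on the relevant set. Then the exponent is at most $-\frac\lambda4\abs z^2$ on the support of $\Phi$, and $\Phi$ is admissible.
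\end{proof}

A smooth partition of unity writes $f$ as a finite sum of functions $f_i$ as in Lemma~\ref{lem:local} and of one function that vanishes near $\Sigma$. The last one contributes $O(e^{-1/(C\eps)})$ to $I(\eps)$, and we ignore it.

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
We may assume that $f$ is as in Lemma~\ref{lem:local}. By Proposition~\ref{prop:reg}, the even function $J=J_\Phi[w]$ is $C^{2n}$. So it suffices to prove that $J^{(2k)}(0)=(2k)!\,I_k(f)$ for $k\le n$. For $k=0$ this is a Gaussian integral.

Let $c_\delta,f_\delta,\phi_\delta$ be mollifications of the data, and define $\mathcal Y_\delta$, $\Phi_\delta$, $w_\delta$ and $J_\delta$ from them, with the same $\vartheta$. For small $\delta$ the map $T_\delta(x)=\mathcal Y_\delta(x,D\phi_\delta(x))$ is smooth on $B_1$, and $g_\delta\ge\frac\lambda2\Id$. So $T_\delta$ is a local diffeomorphism. Its graph is locally the set of nondegenerate minima of $c_\delta-\phi_\delta-\psi_\delta$, where $\psi_\delta(T_\delta x)=c_\delta(x,T_\delta x)-\phi_\delta(x)$. Differentiating under the integral sign and applying \eqref{eq:fibre} for each $x$, we get
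\[
\frac{J_\delta^{(2k)}(0)}{(2k)!}=\int L_kf_\delta\,dm_\delta=I_k^\delta(f_\delta),
\]
where $I_k^\delta$ refers to the mollified geometry. As $\delta\to0$, $w_\delta\to w$ in $H^n$ and stays bounded in $L^\infty$. The left-hand side converges to $J^{(2k)}(0)/(2k)!$ by Proposition~\ref{prop:reg}. In the terms \eqref{eq:terms} of the right-hand side, the $i$th factor converges in $L^{2k/\alpha_i}$ by \eqref{eq:GN}, and the coefficient $\Psi$ converges boundedly in measure. So the right-hand side converges to $I_k(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Cutoffs and changes of chart act boundedly on $H^2$ and on $H^{n+2}$. So in each chart the quantity $\Omega(\phi;s)$ of \eqref{eq:Omega} is at most $C\omega_n(s)$. The upper bound follows from Lemma~\ref{lem:local} and Proposition~\ref{prop:diff}(a).

If $\phi\in H^{n+2}$, then $\omega_n(s)\le Cs^n$ and the lower bound follows from the upper bound. Assume therefore that $\omega_n(s)/s^n\to\infty$. It is enough to prove that $(-1)^{n+1}\D I\ge C^{-1}\omega_n^2$ for small $s$. We apply Section~\ref{sec:ana} with $\omega=C\omega_n$.

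\paragraph{Local estimate.} Consider one piece $f_i$, with its integrand $\Phi$ and its local map $T$. It is nonnegative on $\Sigma$. Let $\theta\in C^\infty_c(B_1)$ be such that $f_i(x,Tx)>0$ on the support of $\theta$. By \eqref{eq:Phi}, the quadratic part of the Taylor expansion of $\Phi$ in $(a_2,b_2)$ at $(z;0,x,w(x),w(x))$ is $f_i(x,Tx)\,Q_{g(x)}$, with $Q_g$ as in \eqref{eq:Q}. For a constant $\beta>0$ put
\[
G_x=f_i(x,Tx)\,Q_{g(x)}-\beta\,\theta(x)^2Q_{\Id}.
\]
This form depends continuously on $x$ and vanishes for $x\notin B_1$. Let $\mathcal G_x(v)$ be the corresponding combination of $\Q_{g(x)}(v)$ and $\Q_\Id(v)$. By Lemma~\ref{lem:fourier} we can fix $\beta$ so small that
\begin{equation}\label{eq:pos}
(-1)^{n+1}\D\mathcal G_x(v)\ge0\qquad\text{for all $x$, all $v\in H^2(\Rd)$ and all $s$.}
\end{equation}
Let $\eta>0$. Choose finitely many $\chi_j\in C_c^\infty(B_2)$ with small supports, such that $\sum\chi_j^2\le1$ with equality on $B_1$, and choose points $x_j$ in their supports. If the supports are small enough, the admissible integrand
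\[
\Phi'=\Phi-\beta\,\theta(x)^2Q_\Id(z;a_2,b_2)-\sum_j\chi_j(x)^2\,G_{x_j}(z;a_2,b_2)
\]
satisfies $[\Phi']\le\eta$, in the notation \eqref{eq:bracket}. Proposition~\ref{prop:diff}(b) and Lemma~\ref{lem:comm} give
\[
\Big|\D J_\Phi[w]-\beta\,\D\Q_\Id(\theta\phi)-\sum_j\D\mathcal G_{x_j}(\chi_j\phi)\Big|\le(C_0\eta+o(1))\,\omega^2 .
\]
We drop the sum by \eqref{eq:pos}. Since $\eta$ is arbitrary and $\beta$ does not depend on it, Lemma~\ref{lem:fourier} yields
\begin{equation}\label{eq:locallower}
(-1)^{n+1}\D J_\Phi[w]\ge C^{-1}\,\Omega(\theta\phi;s)^2-o(\omega^2).
\end{equation}

\paragraph{Summation.} The open sets $\{x:f_i(x,Tx)>0\}$ cover $X$. Take a subordinate smooth partition of unity $(\theta_i)$. Peetre's functional is subadditive, so $\omega_n(s)\le C\sum_i\Omega(\theta_i\phi;s)$. Summing \eqref{eq:locallower} over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
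Assume (a). Theorem~\ref{thm:rough} at order $0$ gives $P(0)=I(0)$, so $\D I(\eps)=O(\eps^\sigma)$. The lower bound in Theorem~\ref{thm:two} gives $\omega_n(s)=O(s^\sigma)$, which is (b).

Assume (b). If $\sigma=n$, apply Theorem~\ref{thm:rough}. Otherwise $n-1<\sigma<n$ and $\phi\in H^{n+1}$. Then $v(\eps)=I(\eps)-\sum_{k<n}I_k(f)\eps^k$ is $o(\eps^{n-1})$ by Theorem~\ref{thm:rough}, and $\D v=O(\eps^\sigma)$ by Theorem~\ref{thm:two}. Let $\Theta v(\eps)=v(2\eps)$. Since $v(0)=0$, $\D v$ is a combination of $v,\Theta v,\dots,\Theta^{n-1}v$, and this combination annihilates $\eps,\dots,\eps^{n-1}$. It is thus a nonzero multiple of $\prod_{k=1}^{n-1}(\Theta-2^k)v$. Now if $v_1=o(\eps^k)$ and $v_2=(\Theta-2^k)v_1=O(\eps^\sigma)$ with $\sigma>k$, then
\[
v_1(\eps)=\sum_{j\ge0}2^{kj}\,v_2(2^{-j-1}\eps)=O(\eps^\sigma).
\]
Removing the factors one at a time gives $v=O(\eps^\sigma)$.
\end{proof}

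\section{Laplace integrals with rough coefficients}\label{sec:ana}

\subsection{Statement of the results}\label{sec:ana-statement}

Let $\Phi(z;\zeta,x,a,b)$ be a continuous function of $z,\zeta,x\in\Rd$ and $a,b\in\R^N$. We call it \emph{admissible} if
\begin{itemize}
\item it is even in $z$ and vanishes for $\abs x\ge R_0+\abs\zeta$, for some $R_0$;
\item it is $C^{2n}$ in $(\zeta,x,a,b)$, and for $(a,b)$ in any bounded set its derivatives of order at most $2n$ are bounded by $Ce^{-\lambda\abs z^2}$, for some $C,\lambda>0$.
\end{itemize}
Let $\mu_1,\mu_2$ be probability measures on $[0,1]$, and put $M^i_\zeta w(x)=\int w(x+t\zeta)\,d\mu_i(t)$. For bounded $w\colon\Rd\to\R^N$ define the even function
\[
J_\Phi[w](s)=\iint\Phi\big(z;sz,x,M^1_{sz}w(x),M^2_{sz}w(x)\big)\,dx\,dz .
\]
Lemma~\ref{lem:local} corresponds to $\mu_1=\delta_0$ and $\mu_2=2(1-t)dt$. Unless stated otherwise, constants depend on the bounds for $\Phi$ and on $\norm w_\infty$, but not on $\mu_1,\mu_2$.

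The first result says that $n$ derivatives of $w$ give $2n$ derivatives of $J_\Phi[w]$.

\begin{prop}\label{prop:reg}
If $w\in L^\infty\cap H^n$, then $J_\Phi[w]\in C^{2n}(\R)$. On bounded intervals its derivatives of order at most $2n$ are bounded by $C(1+\norm w_{H^n}^2)$. These derivatives converge if $w_\delta\to w$ in $H^n$ with a uniform $L^\infty$ bound and $\Phi_\delta\to\Phi$ in $C^{2n}_{\rm loc}$ for each $z$, with uniform admissibility bounds.
\end{prop}

From now on $n\ge1$ and $w=(\phi,D\phi,D^2\phi)$, with $\phi\in C^{1,1}_c(\Rd)$. For $0<s\le1$ and $\br\xi^2=1+\abs\xi^2$ we set
\begin{equation}\label{eq:Omega}
\Omega(\phi;s)^2=\int\abs{\hat\phi}^2\br\xi^4\min\big(1,s\br\xi\big)^{2n}\,d\xi ,
\end{equation}
with the unitary Fourier transform. By Plancherel's theorem $\Omega$ is comparable to Peetre's functional for the pair $H^2(\Rd)$, $H^{n+2}(\Rd)$. Let $\omega(s)$ be any function with $\omega(s)\ge\Omega(\phi;s)+s^n$. For an even function $J$ we write $\D J(s)$ for \eqref{eq:D} applied to $\eps\mapsto J(\sqrt\eps)$ at $\eps=s^2$. When $\phi\in C^2$ we put
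\begin{equation}\label{eq:bracket}
[\Phi]=\int(1+\abs z)^{2n}\sup_x\big|D^2_{(a_2,b_2)}\Phi\big(z;0,x,w(x),w(x)\big)\big|\,dz .
\end{equation}

\begin{prop}\label{prop:diff}
\leavevmode
\begin{enumerate}[(a)]
\item $\abs{\D J_\Phi[w](s)}\le C\omega(s)^2$ for $0<s\le1$.
\item If $\phi\in C^2$ and $\omega(s)/s^n\to\infty$ as $s\to0$, then
\[
\limsup_{s\to0}\frac{\abs{\D J_\Phi[w](s)}}{\omega(s)^2}\le C_0[\Phi],
\]
where $C_0$ depends only on $n$ and $d$.
\end{enumerate}
\end{prop}

So at leading order only the Hessian of $\Phi$ in $(a_2,b_2)$ matters. For a positive definite matrix $g$, the quadratic part of $(A,B)\mapsto(2\pi)^{-d/2}\det(g-A)\,e^{-\frac12(g-B)(z,z)}$ at the origin is
\begin{equation}\label{eq:Q}
Q_g(z;A,B)=\frac{\det g\;e^{-\frac12g(z,z)}}{(2\pi)^{d/2}}\Big(\sigma_2(g^{-1}A)-\frac12\tr(g^{-1}A)B(z,z)+\frac18B(z,z)^2\Big),
\end{equation}
where $\sigma_2(A)=\frac12((\tr A)^2-\tr A^2)$. For $v\in H^2(\Rd)$ let
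\[
\Q_g(v)(s)=\iint Q_g\big(z;D^2v(x),M_{sz}D^2v(x)\big)\,dx\,dz .
\]

\begin{lemma}\label{lem:fourier}
Uniformly for $g$ in a compact set of positive definite matrices, $(-1)^{n+1}\D\Q_g(v)(s)$ is bounded above and below by positive multiples of
\[
\int\abs{\hat v}^2\abs\xi^4\min(1,s\abs\xi)^{2n}\,d\xi .
\]
In particular it is at least $C^{-1}\Omega(v;s)^2-Cs^{2n}\norm v_2^2$.
\end{lemma}

\begin{lemma}\label{lem:comm}
Under the assumptions of Proposition~\ref{prop:diff}(b), let $\chi\in C_c^\infty(\Rd)$. Then
\[
\D\Big(\iint\chi(x)^2Q_g\big(z;D^2\phi,M_{sz}D^2\phi\big)\,dx\,dz-\Q_g(\chi\phi)\Big)=o(\omega^2).
\]
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Suppose first that $w$ is smooth with bounded derivatives. Fix $z$ and write $\partial_z=z\cdot\nabla_x$. An \emph{average} is an operator $Nv(x)=\int v(x+tsz)\,d\nu(t)$, with $\nu$ a nonnegative measure on $[0,1]$ of mass at most one. Averages contract every $L^p$ and commute with $\partial_z$. Moreover $\partial_s(Nv)=N'\partial_zv$, where $N'$ is the average with measure $t\,d\nu$.

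A \emph{monomial of order $k$} is a function
\begin{equation}\label{eq:mono}
\Psi\big(N_1\partial_z^{\alpha_1}w,\dots,N_\ell\partial_z^{\alpha_\ell}w\big),\qquad\alpha_i\ge1,\quad j+\alpha_1+\dots+\alpha_\ell=k .
\end{equation}
Here the $N_i$ are averages. The $\ell$-linear form $\Psi$ is a derivative of $\Phi$, taken $j$ times in the direction $z$ in the variables $\zeta$ or $x$, and $\ell$ times in $(a,b)$. It is evaluated at $(z;sz,x,M^1_{sz}w,M^2_{sz}w)$. Both $\partial_s$ and $\partial_z$ turn a monomial of order $k$ into a sum of monomials of order $k+1$. So the $k$th derivative of $J_\Phi[w]$ is a sum of integrals of monomials of order $k$.

For $k\le2n$, at most one $\alpha_i$ exceeds $n$. If there is one, integrate by parts $\alpha_i-n$ times in the direction $z$. The other factors then have total order at most $n$. We obtain a formula
\[
\partial_s^kJ_\Phi[w](s)=J_k(s,w,\Phi),
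\]
where $J_k$ is a fixed linear combination of integrals of monomials in which all $\alpha_i\le n$. Since $\sum\alpha_i/2n\le1$, H\"older's inequality and \eqref{eq:GN} bound each of them, for bounded $s$, by
\begin{equation}\label{eq:holder}
C\prod_i\norm{D^{\alpha_i}w}_{2n/\alpha_i}\le C\norm{D^nw}_2^{(k-j)/n}.
\end{equation}
The powers of $\abs z$ and the size of the support in $x$ are absorbed by $e^{-\lambda\abs z^2}$.

The expression $J_k$ makes sense for every $w\in L^\infty\cap H^n$. It is jointly continuous in $(s,w,\Phi)$ for the convergences in the statement. Indeed, for fixed $z$ the $i$th factor converges in $L^{2n/\alpha_i}$, by \eqref{eq:GN} and the continuity of translations, while $\Psi$ converges boundedly in measure; then one uses dominated convergence in $z$. Mollifying $w$, we can pass to the limit in $J_k(s)=J_k(0)+\int_0^sJ_{k+1}$ for $k<2n$. This proves all the claims. For $n=0$ only the continuity argument is needed.
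\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diff}]
If $J$ is even and $C^m$ with $m\le2n$, its Taylor polynomial of degree $m-1$ is annihilated by $\D$. Hence
\begin{equation}\label{eq:Dbound}
\abs{\D J(s)}\le C_n\,s^m\sup_{\abs\tau\le2^ns}\abs{J^{(m)}(\tau)} .
\end{equation}
Fix $s$ and put $\Lambda=\omega(s)/s^n\ge1$. Let $\rho$ be a Schwartz function whose Fourier multiplier equals $1$ on $\{\abs\xi\le1\}$ and $0$ on $\{\abs\xi\ge2\}$, and let $\rho_s=s^{-d}\rho(\cdot/s)$. Split $w=p+q$ with $p=\rho_s*w$. Both parts are bounded by $C\norm w_\infty$. By \eqref{eq:Omega},
\begin{equation}\label{eq:pq}
\norm p_{H^n}\le C\Lambda,\qquad\norm q_2\le C\omega,
\end{equation}
with $C$ depending only on $n$ and $d$.

In case (b) we have three more facts as $s\to0$.
\begin{enumerate}[(1)]
\item $p\to w$ and $q\to0$ uniformly.
\item The components $p_0,p_1$ are $o(\Lambda)$ in $H^n$, and $q_0,q_1$ are $o(\omega)$ in $L^2$.
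\item $\norm{D^\alpha p}_{2n/\alpha}=o(\Lambda^{\alpha/n})$ for $0<\alpha<n$.
\end{enumerate}
Fact (1) holds because $w$ is uniformly continuous. For (2), interpolation gives $\norm{\rho_s*\phi}_{H^{n+1}}\le C\Lambda^{1-1/n}$, and the Fourier support of $q$ gives $\norm{(q_0,q_1)}_2\le Cs\omega$. For (3), write $w=w'+w''$ with $w'\in C_c^\infty$ and $\norm{w''}_\infty\le\eta$. Applying \eqref{eq:GN} to $\rho_s*w''$ gives
\[
\norm{D^\alpha p}_{2n/\alpha}\le C_\eta+C\eta^{1-\alpha/n}(\Lambda+C_\eta)^{\alpha/n},
\]
and $\eta$ is arbitrary.

We keep $p$ and $q$ fixed and let the argument $\tau$ of $J_\Phi$ range over $\abs\tau\le2^ns$. Taylor's formula in $w$ gives
\[
J_\Phi[w]=J_\Phi[p]+\delta J_\Phi[p](q)+\int_0^1(1-t)\,\delta^2J_\Phi[p+tq](q,q)\,dt .
\]
Each term is even in $\tau$. We apply \eqref{eq:Dbound} to them with $m=2n$, $m=n$ and $m=0$ respectively. In case (b), fact (1) shows that for each $z$ the second derivatives of $\Phi$ that occur below are uniformly close to their values at $(z;0,x,w(x),w(x))$. Dominated convergence in $z$ then produces the factor $[\Phi]+o(1)$.

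\paragraph{First term.} By \eqref{eq:holder} and \eqref{eq:pq}, the derivative of order $2n$ of $J_\Phi[p]$ is $O(\Lambda^2)$. In case (b), the monomials with $j\ge1$ contribute $O(\Lambda^{2-1/n})$. Those with $j=0$ and some $\alpha_i<n$ contribute $o(\Lambda^2)$, by (3). The remaining ones have $j=0$, $\ell=2$ and $\alpha_1=\alpha_2=n$. By (2) they contribute at most $(C_0[\Phi]+o(1))\Lambda^2$. It remains to multiply by $s^{2n}$.

\paragraph{Second term.} Let $\Phi_1$ and $\Phi_2$ be the gradients of $\Phi$ in $a$ and in $b$, evaluated at $(z;\tau z,x,M^1_{\tau z}p,M^2_{\tau z}p)$. Moving the averages off $q$, we get
\[
\delta J_\Phi[p](q)(\tau)=\sum_{i=1,2}\iint q\cdot M^i_{-\tau z}\Phi_i\,dx\,dz .
\]
The $n$th derivative of $M^i_{-\tau z}\Phi_i$ in $\tau$ is a sum of averages, in the direction $-z$, of monomials of order $n$ built on $\Phi_i$. This uses $n+1\le2n$ derivatives of $\Phi$. Now $\sum\alpha_i/2n\le\frac12$, so by H\"older's inequality and \eqref{eq:GN} these monomials are $O(\Lambda)$ in $L^2$. The term therefore contributes at most $Cs^n\Lambda\norm q_2\le C\omega^2$. In case (b) all these monomials are $o(\Lambda)$ in $L^2$, as before, except those with $j=0$, $\ell=1$ and $\alpha_1=n$. By (2), these contribute at most $(C_0[\Phi]+o(1))\omega^2$.

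\paragraph{Third term.} It is bounded by $C\norm q_2^2\int\sup\abs{D^2_{(a,b)}\Phi}\,dz\le C\omega^2$, where the supremum is over the arguments that occur. In case (b), facts (1) and (2) improve this to $(C_0[\Phi]+o(1))\omega^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
We use Plancherel's theorem. The term $\sigma_2$ integrates to zero because $\xi\otimes\xi$ has rank one. The prefactor in \eqref{eq:Q} is $\sqrt{\det g}$ times the centered Gaussian density of covariance $g^{-1}$. Under this law $r=s\,\xi\cdot z$ is Gaussian with variance $\varrho^2=s^2\abs\xi_g^2$, where $\abs\xi_g^2=g^{-1}(\xi,\xi)$. The multiplier of $M_{sz}$ is $2(1+ir-e^{ir})/r^2$. So the multiplier of $\Q_g/\sqrt{\det g}$ is
\[
s^{-4}\,\E\Big[-\varrho^2(1-\cos r)+\frac12\abs{1+ir-e^{ir}}^2\Big]=s^{-4}\Big(1-\frac{\varrho^2}2-e^{-\varrho^2/2}\Big),
\]
where we used $\E\cos r=e^{-\varrho^2/2}$ and $\E[r\sin r]=\varrho^2e^{-\varrho^2/2}$. Equivalently,
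\[
\Q_g(v)(\sqrt\eps)=-\frac{\sqrt{\det g}}4\int\abs{\hat v}^2\abs\xi_g^4\int_0^1(1-t)\,e^{-t\eps\abs\xi_g^2/2}\,dt\,d\xi .
\]
Applying $(-1)^n\D$ to $\eps\mapsto e^{-\eps\gamma}$ gives a function of $\eps\gamma$. It is positive for $\gamma>0$, by the mean value theorem for divided differences. It is equivalent to $(\eps\gamma)^n/n!$ at zero, and it tends to $\prod_{k=0}^{n-1}2^{-k}$ at infinity. So it is comparable to $\min(1,\eps\gamma)^n$. Integrating in $t$ gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
The form $Q_g$ is a sum of three bilinear forms $\mathcal B_z$, evaluated at $(A,A)$, $(A,B)$ and $(B,B)$. Write $M_{sz}$ as an average of translations. The function in the statement is then a sum of averages, over $t,t'\in[0,1]$, of the integrals in $(x,z)$ of
\begin{multline*}
\chi(x)^2\,\mathcal B_z\big(D^2\phi(x+tsz),D^2\phi(x+t'sz)\big)\\
-\mathcal B_z\big(D^2(\chi\phi)(x+tsz),D^2(\chi\phi)(x+t'sz)\big).
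\end{multline*}
By the Leibniz rule, each of these integrals is a functional $J_\Phi[w]$ with $\mu_1=\delta_t$ and $\mu_2=\delta_{t'}$, where $\Phi$ is admissible uniformly in $(t,t')$. At $\zeta=0$ the terms that are quadratic in $(a_2,b_2)$ cancel, so $[\Phi]=0$. Part (b) of Proposition~\ref{prop:diff} gives $o(\omega^2)$ for each $(t,t')$, and part (a) allows dominated convergence.
\end{proof}

\section{Examples}\label{sec:ex}

Both examples use the quadratic cost on the torus $\R^d/\mathbb Z^d$, with $D\phi$ small and $f=1$ near $\Sigma$. Then $\Rt=0$, and locally $u$ is the Fenchel--Young gap of $F=\frac12\abs x^2-\phi$. We have $g=D^2F$ and $\hh=-\frac12D^3F$, and by \eqref{eq:L1}
\[
I_1=\mathcal E(F):=\int\Big(\frac14\abs H^2-\frac16\abs h^2\Big)dm .
\]

\subsection{The second-order term for curves}

Let $d=1$. Let $\kappa$ be the value of $\hh$ on the unit tangent vector, and denote derivatives in arc length by primes. The recursion \eqref{eq:rec} becomes $U_{j+1}=U_j'-j\kappa U_j$, so
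\begin{gather*}
U_3=-2\kappa,\qquad U_4=-2\kappa'+6\kappa^2,\qquad U_5=-2\kappa''+20\kappa\kappa'-24\kappa^3,\\
U_6=-2\kappa'''+30\kappa\kappa''+20\kappa'^2-172\kappa^2\kappa'+120\kappa^4 .
\end{gather*}
Formula \eqref{eq:L} gives
\[
L_21=-\tfrac1{48}U_6+\tfrac7{48}U_3U_5+\tfrac{35}{384}U_4^2-\tfrac{35}{64}U_3^2U_4+\tfrac{385}{1152}U_3^4 .
\]
After integrating by parts we find, for every $\phi\in H^4$ with $\phi''<1$,
\[
I(\eps)=\int_\Sigma\Big(1+\frac\eps{12}\kappa^2+\frac{\eps^2}{288}\big(\kappa^4-3\kappa'^2\big)\Big)dm+o(\eps^2).
\]
For $\kappa=1$, which is the local model $F=-\log x$, the integrand is the beginning of Stirling's series.

\subsection{Discontinuous Hessians}

The energy $\mathcal E$ is positive on small perturbations of a quadratic function. We show that in high dimension it changes sign on large ones, and that this defeats the converse.

\begin{prop}\label{prop:counter}
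Let $d\ge4$. There is a potential $\phi$ on the torus that satisfies Assumption~\ref{ass:rough}, such that $\phi\notin H^3$ and $I(\eps)=I(0)+o(\eps)$.
\end{prop}

\begin{proof}
We first build a bump of zero energy on $\Rd$, and then place copies of it at all scales.

\paragraph{A bump of zero energy.} Let $F$ be radial. Put $r=\abs x=e^t$, $\mu=F'/r$, $q=F''/\mu$ and $\ell=\frac d{dt}\log q$, so that $\frac d{dt}\log\mu=q-1$. In a $g$-orthonormal frame, the purely radial component of $D^3F$ is $(\ell+q-1)/(r\sqrt{F''})$. The components with one radial index and two equal tangential indices are $(q-1)/(r\sqrt{F''})$, and the others vanish. Therefore
\[
\mathcal E(F)=\frac{\abs{S^{d-1}}}{48}\int W\Big[\ell^2+(6d-4)\,\ell\,(q-1)+(3d^2-6d+4)(q-1)^2\Big]dt,
\]
where $W=q^{-1/2}(\mu r^2)^{(d-2)/2}$ satisfies $\frac d{dt}\log W=\frac12\big((d-2)(q+1)-\ell\big)$.

For large $L$ take $\log q=-(d-2)(L-\abs{t+L})_+$, smoothed within distance $1$ of its three corners so that $q\le1$ and $\abs\ell\le d-2$. Normalize $\mu=1$ and $F=r^2/2$ for large $r$. Then $F$ is smooth and uniformly convex. The function $W$ is increasing, and the bracket is bounded uniformly in $L$ and vanishes outside $[-2L-1,1]$. On $[-L+1,-1]$ we have $\ell=d-2$ and $q=e^{(d-2)t}$. There $W$ is comparable to $W(0)$, and the bracket equals $-2d(d-3)+O(q)$. On $[-2L+1,-L-1]$ we have $\frac d{dt}\log W\ge d-2$, so this interval contributes $O(W(0))$. So do the corners. Hence $\mathcal E(F)\le W(0)(C-L/C)$, which is negative for large $L$.

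Now let $F_\tau=(1-\tau)\abs x^2/2+\tau F$. Since $\int\abs{\nabla\Delta F}^2=\int\abs{D^3F}^2$, we have $\mathcal E(F_\tau)=\frac{\tau^2}{48}\int\abs{D^3F}^2+O(\tau^3)$, which is positive for small $\tau>0$. So $\mathcal E(F_\tau)=0$ for some $\tau\in(0,1)$. After a dilation we obtain a nonzero $v\in C_c^\infty(B(0,1))$ with $\Id+D^2v>0$ and $\mathcal E(\frac12\abs x^2+v)=0$.

For a bounded, uniformly positive matrix field $A$, set
\[
e_A(x,z)=(2\pi)^{-d/2}\det A(x)\,\Big(e^{-\frac12M_{sz}A(x)(z,z)}-e^{-\frac12A(x)(z,z)}\Big).
\]
Let $\mathcal Z(s)=\iint e_A\,dx\,dz$ for $A=\Id+D^2v$. This function is smooth and even. By \eqref{eq:fibre} and \eqref{eq:L1} its coefficient of $s^2$ is the energy, which is zero. Also $e_A$ vanishes unless the segment $[x,x+sz]$ meets the unit ball, which happens on a set of $x$ of measure at most $C(1+s\abs z)$. Hence $\abs{\mathcal Z(s)}\le C\min(s^4,s)$.

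\paragraph{Copies at all scales.} For each $k\ge k_0$, place $\lfloor2^{k(d-2)}/k\rfloor$ balls of radius $2^{-k}$ in the torus, in such a way that all the doubled balls are disjoint. This is possible for large $k_0$, because the doubled balls fit in dyadic cubes of total volume less than one. Call these balls $B_i=B(x_i,r_i)$, and set
\[
\phi(x)=-\sum_ir_i^2\,v\Big(\frac{x-x_i}{r_i}\Big),\qquad\psi(y)=\min_x\ \big(c(x,y)-\phi(x)\big).
\]
Then $\phi\in C^{1,1}$, $D\phi$ is small, and $A=\Id-D^2\phi$ is uniformly positive. So Assumption~\ref{ass:rough} holds with $T=x-D\phi$. Since $\sum_ir_i^{d-2}=\infty$, we have $\phi\notin H^3$.

As in Lemma~\ref{lem:local}, $I(s^2)-I(0)$ equals $\int_{\R^d/\mathbb Z^d}\int_\Rd e_A\,dz\,dx$ up to an exponentially small error. Lift the balls periodically to $\Rd$, and let $A_i$ be the field obtained by keeping only the bump in $B_i$. If the segment $[x,x+sz]$ meets at most one ball, then $e_A=\sum_ie_{A_i}$. If it meets several, then $s\abs z\ge r_i$ for each ball $B_i$ that it meets. Therefore
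\[
\Big|e_A-\sum_ie_{A_i}\Big|\le Ce^{-\abs z^2/C}\,\#\big\{i:[x,x+sz]\cap B_i\ne\emptyset,\ s\abs z\ge r_i\big\}.
\]
For given $z$, the index $i$ is counted on a set of $x$ of measure at most $Cr_i^{d-1}s\abs z$. Its contribution to the integral of the right-hand side is thus at most $Cr_i^d\min\big((s/r_i)^4,s/r_i\big)$. The same bound holds for $\iint e_{A_i}=r_i^d\mathcal Z(s/r_i)$. Summing over the balls in the torus,
\[
\abs{I(s^2)-I(0)}\le Cs^2\sum_{k\ge k_0}\frac1k\min\big((2^ks)^2,(2^ks)^{-1}\big)+O(e^{-1/(Cs^2)})=o(s^2).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} O.~E. Barndorff-Nielsen and P.~E. Jupp. Statistics, yokes and symplectic geometry. \emph{Ann. Fac. Sci. Toulouse Math. (6)} 6 (1997), 389--427.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om. \emph{Interpolation spaces. An introduction}. Springer, 1976.

\bibitem{Blaesild} P.~Bl\ae sild. Yokes and tensors derived from yokes. \emph{Ann. Inst. Statist. Math.} 43 (1991), 95--113.

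\bibitem{BBM} J.~Bourgain, H.~Brezis and P.~Mironescu. Another look at Sobolev spaces. In \emph{Optimal control and partial differential equations}, IOS Press, 2001, 439--455.

\bibitem{Englis} M.~Engli\v s. The asymptotics of a Laplace integral on a K\"ahler manifold. \emph{J. Reine Angew. Math.} 528 (2000), 1--39.

\bibitem{GS} L.~Gennaioli and G.~Stefani. Sharp conditions for the BBM formula and asymptotics of heat content-type energies. arXiv:2502.14655, 2025.

\bibitem{Hwang} C.-R. Hwang. Laplace's method revisited: weak convergence of probability measures. \emph{Ann. Probab.} 8 (1980), 1177--1182.

\bibitem{KM} Y.-H. Kim and R.~J. McCann. Continuity, curvature, and the general covariance of optimal transportation. \emph{J. Eur. Math. Soc.} 12 (2010), 1009--1040.

\bibitem{Kirwin} W.~D. Kirwin. Higher asymptotics of Laplace's approximation. arXiv:0810.1700, 2008.

\bibitem{LV} F.~L\'eger and F.-X. Vialard. A geometric Laplace method. \emph{Pure Appl. Anal.} 5 (2023), no.~4; arXiv:2212.04376.

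\bibitem{Ludewig} M.~Ludewig. Strong short-time asymptotics and convolution approximation of the heat kernel. \emph{Ann. Global Anal. Geom.} 55 (2019), 371--394.

\bibitem{MZ} J.~Marcinkiewicz and A.~Zygmund. On the differentiability of functions and summability of trigonometrical series. \emph{Fund. Math.} 26 (1936), 1--43.

\bibitem{NPPT} L.~Nenna, B.~Pass, P.~Pegon and L.~Tocquec. First-order $\Gamma$-expansion for entropic optimal transport with non-degenerate costs. arXiv:2610.10257, 2026.

\bibitem{Nirenberg} L.~Nirenberg. On elliptic partial differential equations. \emph{Ann. Scuola Norm. Sup. Pisa (3)} 13 (1959), 115--162.

\bibitem{WY} T.-K.~L. Wong and J.~Yang. Pseudo-Riemannian geometry encodes information geometry in optimal transport. \emph{Inf. Geom.} 5 (2022), 131--159.

\bibitem{Xu} H.~Xu. A closed formula for the asymptotic expansion of the Bergman kernel. arXiv:1103.3060, 2011.

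\end{thebibliography}

\end{document}
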